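\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Short Proofs for the Online Discrepancy of\\ Sparse Random Vectors over Long Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent random vectors with $s$ nonzero entries arrive in $\R^n$, and each must be signed at once.
Wengiel recently proved two theorems about this process.
For fixed $s$, the best achievable prefix discrepancy up to time $T\le e^{cn}$ is of order $\log\log n$ plus a term between two powers of $\log T/\log n$, and the powers agree for $s=2$.
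At any single prescribed time, one deterministic algorithm achieves $O(\sqrt s+\log\log n)$ with polynomially small failure probability.

\smallskip
We give short, self-contained proofs of both theorems in full.
The lower bound uses an explicit adversary whose every move raises a quadratic function by exactly one.
All upper bounds come from one elementary drift inequality, applied to two potentials that are defined by one-line recursions.
For the terminal bound, the signed sum is balanced around a reference point that moves slowly to the origin.
\end{abstract}

\section{Introduction}

An online balancing algorithm receives vectors $V_1,V_2,\ldots\in\R^n$ and gives $V_t$ a sign $x_t\in\{\pm1\}$ before $V_{t+1}$ is shown; the problem goes back to Spencer \cite{Spe77}.
Write
\[
S_t:=\sum_{u\le t}x_uV_u,\qquad D_T:=\max_{0\le t\le T}\norm{S_t}_\infty .
\]
Then $D_T$ is the \emph{prefix discrepancy} and $\norm{S_T}_\infty$ the \emph{terminal discrepancy} at the horizon $T$.

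\paragraph{Sparse random inputs.}
Here the $V_t$ are independent, and each has a uniformly random support of size $s$.
On the support, all entries are $1$ in the \emph{binary model}, and they are independent uniform signs in the \emph{signed model}.
Altschuler and Tikhomirov \cite{AT26} found that, for binary inputs and $T=\Theta(n)$, both discrepancies have optimal order $\sqrt s+\log\log n$.
Wengiel \cite{Wen26} showed that the two separate when $T$ is large.
The proof of this is long: it divides the parameters into many ranges and uses several different techniques across them.
Our purpose is to replace it by a short one.

\subsection{Main results}

Let $0<\delta<1$ be a failure probability, and put
\[
\alpha_s:=\frac{2^{s-1}-1}{2^s-1},\qquad L:=\log\frac{16n(T+1)}{\delta}.
\]
\emph{Quadratic Greedy} picks a sign with $x_t\inp{S_{t-1}}{V_t}\le0$; ties may be broken in any way.

\begin{theorem}[Prefix discrepancy]\label{thm:prefix}
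Fix $s\ge2$. The following statements hold in both models.
\begin{enumerate}[label=(\alph*)]
\item \emph{Lower bound.} Given $c>0$, there are $c'>0$ and $\e_n\to0$, depending only on $s$ and $c$, such that for $n\ge\max\{3,s\}$ and $n\le T\le e^{cn}$, every online algorithm has
\[
\P\Big\{D_T\ge c'\Big(\log\log n+\Big(\frac{\log T}{\log n}\Big)^{\alpha_s}\Big)\Big\}\ge1-\e_n .
\]
\item \emph{Pairs.} If $s=2$, $n\ge3$ and $L\le n^2$, then quadratic Greedy has, for an absolute constant $C$,
\[
\P\Big\{D_T>C\Big(\log\log n+\Big(\frac{L}{\log n}\Big)^{1/3}\Big)\Big\}\le\delta .
\]
\item \emph{Fixed sparsity.} If $n\ge n_0(s)$ and $L\le n^2$, then a deterministic online algorithm that depends only on $n$, $s$ and $L$ has, for a constant $A_s$,
\[
\P\Big\{D_T>A_s\Big(\log\log n+\Big(\frac{L}{\log n}\Big)^{1/2}\Big)\Big\}\le\delta .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Terminal discrepancy]\label{thm:terminal}
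There are absolute constants $C$ and $n_0$ with the following property.
Let $n\ge n_0$, and let $2\le s\le n/2$ in the binary model or $2\le s\le n$ in the signed model.
Then one deterministic online algorithm, depending only on $n$ and $s$, satisfies
\[
\P\big\{\norm{S_T}_\infty>Ck\,(\sqrt s+\log\log n)\big\}\le n^{-k}\qquad\text{for all $T\ge1$ and all $k\ge1$.}
\]
\end{theorem}

These are the two main theorems of \cite[Section~1.1]{Wen26}, slightly strengthened.
There, part~(c) assumes $L\le C_0n$, and the terminal bound has an unspecified constant $C_k$ and requires $n\ge n_k$.

\subsection{Comparison with previous work}

We know of no proof of these theorems other than that of \cite{Wen26}.
Table~\ref{tab:comparison} lists what replaces each of its components.
Only textbook inequalities are used without proof below.

\begin{table}[ht]
\centering\small
\caption{The components of the two proofs.}\label{tab:comparison}
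\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.3\textwidth}@{}}
\toprule
\textbf{Statement}&\textbf{Proof in \cite{Wen26}}&\textbf{Proof here}\\
\midrule
Theorem~\ref{thm:prefix}(a)&Safety sets, width certificate, rounded radices, paired coordinates&One quadratic identity\\
Theorem~\ref{thm:prefix}(b),(c)&Moments of elementary symmetric polynomials, layer iteration, excursion bounds; two ranges of $L$ for each part&One potential for both parts and all $L$\\
Theorem~\ref{thm:terminal}&Implicit gauge, three Foster inequalities, layer iteration, bootstrap; two rules and four ranges of $s$&One potential for all $s$, and a moving reference point\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Ideas from earlier work.}
Lemma~\ref{lem:baseline} is the spread argument of Altschuler and Tikhomirov \cite[Section~2]{AT26}, with cruder estimates.
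Lemma~\ref{lem:ac} combines their sampling inequality with the clipping of \cite[Section~3.2]{Wen26}.
Lemma~\ref{lem:spread} adapts the spreadness lemma of Bansal, Prabhu, Singla and Sundaram \cite[Lemma~3.3]{BPSS26}, together with its proof by top sums, to absolute values.
Forcing a quadratic function upwards, and waiting for chance to play the forcing moves, are ideas of Ajtai et al.\ \cite{AANRSW98}.
The mixed-radix coefficients of Section~\ref{sec:lower} are those of \cite[Section~4.2]{Wen26}, which builds on \cite{BFK17}.
Splitting an increment into a linear term and a curvature term, and potentials of inverse-power type, come from Bansal and Spencer \cite{BS20} and from \cite{AT26}.
Exponentials of potentials with a quadratic tail, and restarts triggered by a threshold, appear in \cite{Wen26}; drift arguments with exponential moments are classical \cite{Haj82}.

\paragraph{What is new.}
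In \cite{AT26,Wen26}, as in the analysis of two-choice allocations \cite{ABKU99}, the term $\log\log n$ comes from an induction over levels.
We build it into the potential instead.
The other new ingredients are the explicit adversary of Lemma~\ref{lem:force} and the moving reference point of Section~\ref{sec:rounds}.
We do not revisit the complements and appendices of \cite{Wen26}, and the gap between the exponents $\alpha_s$ and $1/2$ for $s\ge3$ remains.

\subsection{Organization}

After an overview in Section~\ref{sec:overview}, Section~\ref{sec:prelim} collects the tools.
Sections~\ref{sec:lower} and~\ref{sec:prefix} prove Theorem~\ref{thm:prefix}, and Section~\ref{sec:terminal} proves Theorem~\ref{thm:terminal}.

\section{Technical overview}\label{sec:overview}

\paragraph{Lower bound.}
The adversary keeps a fixed vector $a$ and one distinguished coordinate.
It presents that coordinate together with $s-1$ others whose coefficients in $a$ add up to the distinguished coordinate's current value, suitably shifted.
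A square minus a linear form then grows by one, whichever sign is chosen.
This function has a small range as long as the discrepancy is small.

\paragraph{Prefix upper bounds.}
We use a convex potential $\sum_if(|S_t(i)|)$ and choose signs according to its slopes.
The potential can grow only through the curvature at coordinates that move away from zero.
A coordinate with slope $d$ does so only if the other selected slopes add up to at least $d$, which has probability $O(1/d)$ by Markov's inequality.
We can therefore afford more curvature where the slope is large, and we \emph{define} $f$ by a recursion that spends this allowance.
The resulting slopes are eventually squared from level to level, which produces the term $\log\log n$.
After that, $f$ is quadratic with curvature of order at least $\log n$, which produces the ratio $L/\log n$.
For $s=2$ the choice of sign does not depend on $f$, so the same analysis applies to quadratic Greedy.

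\paragraph{Terminal upper bound.}
A second recursion, adapted to growing $s$, keeps the state within distance $R=O(\sqrt s+\log\log n)$ of a reference point for polynomially many steps, except with probability $1/n$.
The reference point may meanwhile move slowly towards the origin.
After a failure we simply place it at the current state.
On the scale $R$, the discrepancy is then dominated by a random walk with a strong bias towards zero.
No drift estimate at atypical states is needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and conventions}

An online algorithm may know $T$ and may use randomness that is independent of the arrivals.
The \emph{past} consists of this randomness and of the arrivals seen so far.
A generic arrival is denoted by $V$, its support by $A$, and $p:=s/n$; the coordinates in $A$ are \emph{selected}.
The \emph{heights} of a state $X\in\Z^n$ are $h_i:=|X(i)|$, and $z_A$ is the restriction of a vector $z$ to $A$.
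Logarithms are natural, and constants in $O(\cdot)$ are absolute unless a subscript says otherwise.
Auxiliary symbols are local to the argument in which they are defined.
In Sections~\ref{sec:ac} and~\ref{sec:step} we assume $s\le n/2$ in the binary model.

\subsection{Anti-concentration}\label{sec:ac}

\begin{lemma}\label{lem:ac}
For every $z\in\R^n$, we have $\E\min\{|\inp zV|,1\}\ge\frac1{324}\,\E\min\{\norm{z_A}_2,1\}$.
\end{lemma}

\begin{proof}
Put $Z:=\inp zV$. We find a random set $B\supseteq A$ such that $W:=\norm{z_B}_2^2$ and $v:=\E[Z^2\mid B]$ satisfy
\begin{equation}\label{eq:moments}
v\ge W/4,\qquad \E[Z^4\mid B]\le27v^2 .
\end{equation}
The Paley--Zygmund inequality then gives $\P\{Z^2\ge v/2\mid B\}\ge\frac1{108}$.
On this event $|Z|\ge\sqrt W/3$, and the lemma follows since $\sqrt W\ge\norm{z_A}_2$.

In the signed model take $B=A$; then $v=W$ and $\E[Z^4\mid B]\le3v^2$.
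In the binary model, draw a uniform $2s$-set $B$, pair up its elements uniformly, and let $A$ contain one uniformly chosen element of each pair.
Given the pairing, $Z$ is $\mu:=\frac12\sum_{i\in B}z_i$ plus a Rademacher sum of variance $\sigma^2:=\frac14\sum_{\text{pairs }\{i,j\}}(z_i-z_j)^2\le W/2$.
Its conditional fourth moment is thus at most $3(\mu^2+\sigma^2)^2$.
Two given elements of $B$ are paired with probability $1/(2s-1)$, so
\[
v=\mu^2+\frac{2sW-4\mu^2}{4(2s-1)}\ge\max\{\mu^2,W/4\}.
\]
Hence $\mu^2+\sigma^2\le3v$, which proves \eqref{eq:moments}.
\end{proof}

\subsection{One step of a weighted rule}\label{sec:step}

Take \emph{slopes} $0=d(0)\le d(1)\le\cdots$ and define
\[
\nu(h):=d(h+1)-d(h),\qquad f(h):=\sum_{j=1}^hd(j),\qquad\Psi(X):=\sum_{i=1}^nf(h_i).
\]
At a state $X$, abbreviate $d_i:=d(h_i)$ and $\nu_i:=\nu(h_i)$.
A \emph{weighted rule} moves to $X':=X+xV$ with a sign $x$ such that
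\[
xZ\le0,\qquad\text{where }Z:=\sum_{i\in A}V(i)\sgn(X(i))\,d_i .
\]
Ties may be broken in any way; our algorithms take $x=1$.
Let $A^+\subseteq A$ be the set of coordinates whose height increases, and put
\[
\pi_i:=\P\{i\in A^+\mid i\in A\},\qquad U:=\sum_{i\in A^+}\nu_i,\qquad\kappa:=10^{-3}.
\]
All one-step probabilities and expectations are conditional on the past.

\begin{lemma}[One step]\label{lem:step}
At every state, for every $i$ and every $\theta>0$,
\begin{gather}
\pi_id_i\le p\sum_jd_j,\label{eq:out}\\
\E e^{\theta(\Psi(X')-\Psi(X))}\le\E e^{\theta U}-\kappa\,\E\min\{\theta\norm{d_A}_2,1\}.\label{eq:drift}
\end{gather}
\end{lemma}

\begin{proof}
We have $\sum_{A^+}d_i-\sum_{A\setminus A^+}d_i=xZ=-|Z|$.
So $i\in A^+$ implies $d_i\le\sum_{j\in A\setminus\{i\}}d_j$.
Given $i\in A$, any other coordinate is selected with probability at most $p$, and \eqref{eq:out} follows.

The term $f(h_i)$ rises by $d_i+\nu_i$ for $i\in A^+$ and falls by $d_i$ for $i\in A\setminus A^+$.
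Therefore $\Psi(X')-\Psi(X)=U-|Z|$. Since $U\ge0$,
\[
e^{\theta(U-|Z|)}\le e^{\theta U}-\big(1-e^{-\theta|Z|}\big)\le e^{\theta U}-\tfrac12\min\{\theta|Z|,1\}.
\]
Lemma~\ref{lem:ac} now gives \eqref{eq:drift}.
\end{proof}

\subsection{The baseline lower bound}

\begin{lemma}\label{lem:baseline}
For fixed $s\ge2$ and large $n$, in both models, every online algorithm has $D_n\ge\frac12\lfloor\frac12\log\log n\rfloor$ with probability $1-O_s(\log\log n/\log n)$.
\end{lemma}

\begin{proof}
Put $\ell:=\log n$, $m:=\lfloor n/\ell\rfloor$, $q:=\lfloor\frac12\log\ell\rfloor$ and $r_j:=\lceil n\ell^{-4^j}\rceil$.
Then $qm\le n$, and $r_q\ge\sqrt n$ because $4^q\le\ell^{0.7}$.
Say that stage $j$ is \emph{reached} if, at time $jm$, there are disjoint sets $I^+,I^-$ of size $r_j$ such that every coordinate in $I^+$ exceeds every coordinate in $I^-$ by at least $j$.
Stage $0$ is reached, and stage $q$ implies $D_n\ge q/2$.
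It suffices to pass from stage $j<q$ to stage $j+1$ with conditional probability $1-O(s/\ell)$.

Condition on the past at time $jm$, and list the support of each of the next $m$ arrivals in a uniformly random order.
Call such an arrival \emph{good} if its first listed coordinate lies in $I^+$, the second lies in $I^-$, and its entries there are equal.
The arrivals are good independently, each with the same probability $\gamma\ge(r_j/n)^2/2$.
For large $n$ we have $\min\{m\gamma/4,\,r_j/2\}\ge r_{j+1}\ge\sqrt n$.
Call a good arrival \emph{clean} if none of the other $m-1$ arrivals selects either of its first two coordinates.
A good arrival fails to be clean with conditional probability at most $2s/\ell$, and a given coordinate is selected during these $m$ steps with probability at most $s/\ell$.
By Chebyshev's and Markov's inequalities, the following hold with probability $1-O(s/\ell)$:
at least $3m\gamma/4$ arrivals are good, at most $m\gamma/4$ of them are not clean, and at least half of $I^+$ and half of $I^-$ are never selected.

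Whatever its sign, a clean arrival raises its first coordinate or lowers its second.
So $r_{j+1}$ coordinates of $I^+$ end one higher, or $r_{j+1}$ coordinates of $I^-$ end one lower.
Together with $r_{j+1}$ unselected coordinates of the other set, they show that stage $j+1$ is reached.
\end{proof}

\section{Lower bounds over long horizons}\label{sec:lower}

\subsection{An explicit adversary}

\begin{lemma}[Forcing]\label{lem:force}
For an integer $Q\ge2$, put $M:=Q^{2^{s-1}-1}$, $H:=\lfloor M/2\rfloor$ and $J:=2sQ^{2^s-1}$, and assume $sM\le n$.
One can assign to each state $X$ a vector $v(X)\in\{0,1\}^n$ with exactly $s$ ones such that every sequence with $X_{t+1}=X_t\pm v(X_t)$ has $\norm{X_t}_\infty\ge H$ for some $0\le t\le J$.
\end{lemma}

\begin{proof}
For $1\le r\le s-1$ put $q_r:=Q^{2^{s-1-r}}$ and $B_r:=q_1\cdots q_{r-1}$.
Then $q_1\cdots q_{s-1}=M$ and $B_rq_r^2=QM$ for every $r$.
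Each integer $0\le y<M$ has a mixed-radix expansion $y=\sum_rj_rB_r$ with digits $0\le j_r<q_r$.

Reserve a coordinate $o$, and a coordinate $(r,j)$ for each $1\le r\le s-1$ and $0\le j<q_r$; these are at most $sM$ coordinates.
Define $a\in\Z^n$ by $a(r,j):=jB_r$, and by zero elsewhere. Then $\norm a_1\le(s-1)QM$.
If $\norm X_\infty<H$, expand $y:=X(o)+H\in[0,M)$ as above and let
\[
v(X):=e_o+\sum_{r=1}^{s-1}e_{(r,j_r)},\qquad\text{so that }\inp a{v(X)}=y .
\]
At other states choose $v(X)$ arbitrarily.
For $\norm X_\infty<H$, the function $\Gamma(X):=(X(o)+H)^2-2\inp aX$ satisfies
\[
\Gamma(X\pm v(X))=\Gamma(X)\pm2y+1\mp2y=\Gamma(X)+1 .
\]
On these states, $\Gamma$ takes values in an interval of length $M^2+4H\norm a_1<2sQM^2=J$.
Hence $X_0,\ldots,X_J$ cannot all have norm below $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prefix}(a)}

We may assume that $n$ is large, by taking $\e_n=1$ otherwise.
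Let $Q$ be the largest integer with $8s^2Q^{2^s-1}\le\log T/\log n$.
If $Q<2$, then $\log T/\log n=O_s(1)$ and Lemma~\ref{lem:baseline} suffices.
Otherwise Lemma~\ref{lem:force} applies, because $M\le(\log T/\log n)^{\alpha_s}\le\sqrt{cn}$.
By the maximality of $Q$, the height $H$ is at least a positive constant, depending on $s$, times $(\log T/\log n)^{\alpha_s}$.

In both models, $V_{t+1}=v(S_t)$ holds with probability at least $(2n)^{-s}\ge n^{-2s}$, given the past.
The choice of $Q$ means that $4sJ\log n\le\log T$.
So this equality holds throughout a given block of $J$ steps with conditional probability at least $n^{-2sJ}\ge T^{-1/2}$, and then $D_T\ge H$.
There are at least $T/(2\log T)$ disjoint blocks, whence
\[
\P\{D_T<H\}\le\exp\Big(-\frac{\sqrt T}{2\log T}\Big).
\]
This tends to zero uniformly in $T\ge n$.
Since also $D_T\ge D_n$, Lemma~\ref{lem:baseline} completes the proof.\qed

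\section{Upper bounds for fixed sparsity}\label{sec:prefix}

\subsection{An energy bound}

\begin{proposition}\label{prop:energy}
Fix $s\ge2$, and let $n\ge n_0(s)$ and $\log n\le L\le n^2$.
There are strictly increasing slopes and a level
\[
b=O_s\big(\log\log n+(L/\log n)^{1/3}\big),
\]
depending only on $n$, $s$ and $L$, such that every weighted rule with these slopes satisfies, in both models and for all $T$,
\[
\P\Big\{\max_{t\le T}\sum_i\big(|S_t(i)|-b\big)_+^2>\frac{40sL}{\log n}\Big\}\le n(T+1)e^{-L}.
\]
\end{proposition}

\begin{proof}
Put $\e:=\kappa/2$, $\gamma:=\e/(2s)$ and $m:=2s\min\{L/n,\sqrt{L\log n/n}\}$; note that $m\ge1/n$.
Define the slopes by $d(0)=0$ and
\begin{equation}\label{eq:rec1}
\nu(h)=\frac1s\log\Big(1+\frac\e n+\e\min\{d(h),1\}\max\Big\{1,\frac{d(h)}m\Big\}\Big).
\end{equation}

\emph{Step 1: growth of the slopes.}
From $\log(1+y)\ge\frac12\min\{y,1\}$ we get
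\begin{equation}\label{eq:growth}
d(1)\ge\gamma/n,\qquad\nu(h)\ge\gamma\min\big\{1,\max\{d(h),\,d(h)^2/m\}\big\}.
\end{equation}
Let $b$ be the first level with $d(b)\ge\max\{1,mn^{1/10}\}$. It is reached in three phases.
\begin{itemize}
\item A slope below $1$ is multiplied by at least $1+\gamma$ at the next level.
As $mn\le2sL$, the value $\min\{1,2m/\gamma\}$ is reached within $O_s(\log L)$ levels.
\item From then until the slope reaches $\gamma$, the ratio $\gamma d(h)/m$ lies in $[2,n]$ and is at least squared at each level.
This takes $O(\log\log n)$ levels.
\item Afterwards $\nu(h)\ge\gamma^2$, so $O_s(1+mn^{1/10})$ more levels suffice.
\end{itemize}
We have $\log L\le\log\log n+3(L/\log n)^{1/3}$.
Moreover, $L\le n^2$ gives $mn^{1/10}\le2sn^{-2/5}\sqrt{L\log n}\le2s(L/\log n)^{1/3}$ for large $n$.
So $b$ has the stated size.
For $h\ge b$, \eqref{eq:rec1} gives $\nu(h)\ge\frac1s\log(\e n^{1/10})\ge\log n/(20s)$, and hence
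\begin{equation}\label{eq:tail}
f(h)\ge\frac{\log n}{40s}\,(h-b)_+^2\qquad\text{for all }h.
\end{equation}

\emph{Step 2: drift.}
Let $\Psi(X)\le L$. Then $\sum_id_i\le L$.
For $j\le h_i$ we have $d(j)/m\le n^3$, so $\nu(j)\le2\log n$.
Summing $d(j)^2-d(j-1)^2\le2d(j)\nu(j-1)$ gives $d_i^2\le4f(h_i)\log n$, and so $\sum_id_i\le\sqrt{4nL\log n}$ by Cauchy--Schwarz.
Thus $p\sum_id_i\le m$, and \eqref{eq:out} yields $\pi_i\max\{1,d_i/m\}\le1$.
Convexity gives $e^U\le1+\frac1s\sum_{i\in A^+}(e^{s\nu_i}-1)$, so by \eqref{eq:rec1},
\[
\E e^U\le1+\frac1n\sum_i\pi_i(e^{s\nu_i}-1)\le1+\frac\e n+\frac\e n\sum_i\min\{d_i,1\}.
\]
Also $\min\{\norm{d_A}_2,1\}\ge\frac1s\sum_{i\in A}\min\{d_i,1\}$.
Hence \eqref{eq:drift} with $\theta=1$ becomes
\[
\E e^{\Psi(X')-\Psi(X)}\le1+\frac\e n\Big(1-\sum_i\min\{d_i,1\}\Big).
\]
If $\sum_id_i\ge1$, the right side is at most $1$.
If not, the geometric growth of the slopes below $1$ gives $f(h_i)\le2d_i/\gamma$, so $e^{\Psi(X)}\le e^{2/\gamma}\le n$.
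In either case,
\[
\E e^{\Psi(X')}\le e^{\Psi(X)}+n .
\]

\emph{Step 3: stopping.}
Let $\tau$ be the first time with $\Psi(S_\tau)>L$.
Step~2 gives $e^L\,\P\{\tau\le T\}\le\E e^{\Psi(S_{\min\{\tau,T\}})}\le1+nT$.
On the event $\tau>T$, apply \eqref{eq:tail}.
\end{proof}

\subsection{Spreadness for pairs}

Let $P_r(X)$ be the sum of the $r$ largest heights of $X$, and put $M_r:=\max_{0\le t\le T}P_r(S_t)$.

\begin{lemma}\label{lem:spread}
For $s=2$, $T\ge1$ and any sequence of arrivals, quadratic Greedy has $D_T\le M_r/r+2r$ for all $1\le r\le n$.
\end{lemma}

\begin{proof}
Suppose that $P_r$ increases in some step, where $1\le r<n$.
If the two selected heights differed, the larger would decrease, so neither their maximum nor their sum would grow, and $P_r$ could not increase.
They are therefore equal.

We claim that the $r$th and $(r+1)$st largest heights are equal before the step.
Otherwise the set $I$ of the $r$ highest coordinates lies at least one level above the rest, and it contains both selected coordinates or neither.
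It is then still a set of $r$ highest coordinates after the step.
Its total height does not grow, because Greedy decreases at least one of two positive selected heights.
This contradiction proves the claim, which says that $P_{r-1}+P_{r+1}=2P_r$ before the step.

Apply this to the step in which $P_r$ first attains $M_r$.
A step changes $P_r$ by at most $2$, so $M_{r-1}+M_{r+1}\ge2M_r-4$.
With $M_0=0$ and $M_1=D_T$, summing twice gives $M_r\ge rD_T-2r(r-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prefix}(b) and (c)}

For the $L$ of the theorem, $L\ge\log n$ and $n(T+1)e^{-L}\le\delta$.
Proposition~\ref{prop:energy} gives $D_T\le b+\sqrt{40sL/\log n}$ with probability at least $1-\delta$, which is part~(c).

Now let $s=2$. The map $\varphi(z):=\sgn(z)d(|z|)$ is odd and strictly increasing.
For $A=\{i,j\}$, the sum $Z=\varphi(V(i)X(i))+\varphi(V(j)X(j))$ therefore has the same sign as $\inp XV$.
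So quadratic Greedy is a weighted rule for the slopes of Proposition~\ref{prop:energy}.
Take $r:=\lceil(L/\log n)^{1/3}\rceil\le n$.
With probability at least $1-\delta$, the proposition and Cauchy--Schwarz give
\[
\frac{M_r}r\le b+\sqrt{\frac{80L}{r\log n}}\le b+9r .
\]
Then $D_T\le b+11r$ by Lemma~\ref{lem:spread}, which proves part~(b) for $n\ge n_0(2)$.
For smaller $n$, the bound $D_T\le T\le e^L\le e^{n^2}$ is absorbed by the constant $C$.\qed

\section{Terminal discrepancy at every prescribed time}\label{sec:terminal}

In this section $s$ is as in Theorem~\ref{thm:terminal}, and $n$ exceeds a sufficiently large absolute constant.

\subsection{A Lyapunov function near the origin}

\begin{proposition}\label{prop:lyap}
There are a weighted rule, an integer $R=O(\sqrt s+\log\log n)$ and a function $G:\Z^n\to[0,\infty)$ with $G(0)\le n+1$, all depending only on $n$ and $s$, with the following property.
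Call $X$ \emph{safe} if $G(X)\le n^{10}$. Then every safe state satisfies
\[
\norm X_\infty\le R,\qquad G(X\pm e_i)\le nG(X)\ \text{ for all }i,\qquad\E G(X')\le\Big(1-\frac1n\Big)G(X)+4n .
\]
\end{proposition}

\begin{proof}
Put $\e:=10^{-10}$, $\lambda:=\e/\sqrt s$ and $d_*:=s^{3/2}n^{1/4}$.
Write $g(h):=1+d(h)$, and define the slopes by $d(0)=0$ and
\begin{equation}\label{eq:rec2}
d(h+1)=\min\big\{d_*,\ d(h)+\lambda g(h)^{9/8}\big\}.
\end{equation}
Let $b$ be the first level with $d(b)=d_*$, and set
\[
R:=b+80,\qquad\Phi(X):=\frac\lambda n\Psi(X),\qquad G(X):=n^{10\Phi(X)}+\sum_in^{(h_i-b)/8}.
\]
Then $G(0)\le n+1$, and a safe state has $\Phi(X)\le1$ and $\norm X_\infty\le R$.
The first term of $G$ equals $e^{\theta\Psi(X)}$ with $\theta:=10\lambda\log n/n$.

\emph{Step 1: the slopes.}
Until the cap is reached, $g(h+1)=g(h)(1+y(h))$ with $y(h):=\lambda g(h)^{1/8}$.
Once $g\ge2^j$, it doubles within $1+2^{-j/8}/\lambda$ levels.
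Summing over $0\le j\le8\log_2(2/\lambda)$ shows that $y\ge2$ after $O(\sqrt s)$ levels.
From there on $y(h+1)\ge y(h)^{9/8}$, so the cap $d_*\le n^2$ is reached within $O(\log\log n)$ more levels.
Hence $R=O(\sqrt s+\log\log n)$.

We need two comparisons between $d$ and $f$:
\begin{equation}\label{eq:compare}
\lambda f(h)\le2d(h)\quad(h\le R),\qquad g(h+1)^{7/8}\le3+2\lambda f(h)\quad(h\ge0).
\end{equation}
For the first, the slopes below level $b$ grow by factors of at least $1+\lambda$, and at most $81$ slopes up to level $R$ equal $d_*$.
So $\lambda f(h)\le(1+82\lambda)d(h)$.
For the second, concavity gives $g(j+1)^{7/8}-g(j)^{7/8}\le g(j)^{-1/8}\nu(j)\le\lambda g(j)$.
Sum this over $0\le j\le h$, and use $g(j)\le2d(j)+\mathbf 1\{d(j)<1\}$; at most $1+1/\lambda$ levels have $d(j)<1$.

\emph{Step 2: small increments.}
From now on $X$ is safe. By \eqref{eq:compare},
\begin{equation}\label{eq:mass}
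\sum_ig(h_i+1)^{7/8}\le5n .
\end{equation}
Every support $A$ satisfies
\begin{equation}\label{eq:small}
\theta\sum_{i\in A}d(h_i+1)\le1 .
\end{equation}
Indeed, for $s\le n^{1/3}$ the left side is at most $\theta sd_*\le n^{-1/12}\log n$.
For $s>n^{1/3}$ it is at most $\theta(5n)^{8/7}\le n^{-1/42}\log n$, by \eqref{eq:mass}.
In particular, adding $\pm e_i$ multiplies the first term of $G$ by at most $e$ and the second by at most $n^{1/8}$.
This proves $G(X\pm e_i)\le nG(X)$.

\emph{Step 3: the first term of $G$.}
Put $w_i:=g(h_i)^{1/8}$ and $\sigma_i:=\min\{1,w_i/\sqrt s\}$, so that $\sigma_i\ge1/\sqrt s$.
By Cauchy--Schwarz, $\norm{d_A}_2\ge\sum_{i\in A}d_iw_i/\norm{w_A}_2$.
By \eqref{eq:mass}, $\E[\norm{w_A}_2^2\mid i\in A]\le w_i^2+5s$.
Jensen's inequality therefore gives
\begin{equation}\label{eq:gain}
\E\norm{d_A}_2\ge p\sum_i\frac{d_iw_i}{\sqrt{w_i^2+5s}}\ge\frac p3\sum_id_i\sigma_i .
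\end{equation}
Next we show that
\begin{equation}\label{eq:loss}
\pi_i\nu_i\le3\lambda+2\sqrt\e\,d_i\sigma_i .
\end{equation}
If $d_i<1$, then $\nu_i\le3\lambda$.
If $d_i\ge1$, then $\nu_i\le2\e d_iw_i/\sqrt s$.
In this case \eqref{eq:out} gives $\pi_id_i\le p\Psi(X)\le s/\lambda$, and so
\[
\pi_iw_i\le(2\pi_id_i)^{1/8}\le(2s/\lambda)^{1/8}\le\sqrt{s/\e}.
\]
Together with $\pi_iw_i\le w_i$, this gives $\pi_iw_i/\sqrt s\le\sigma_i/\sqrt\e$, and \eqref{eq:loss} follows.

By \eqref{eq:small}, we have $\theta\norm{d_A}_2\le1$ and $\theta U\le1$; thus $\E e^{\theta U}\le1+2\theta p\sum_i\pi_i\nu_i$.
Insert \eqref{eq:gain} and \eqref{eq:loss} into \eqref{eq:drift}, and use $\kappa/3-4\sqrt\e\ge\kappa/4$.
Since $\sum_id_i\ge n\Phi(X)/2$ by \eqref{eq:compare}, we obtain
\[
\E e^{\theta(\Psi(X')-\Psi(X))}\le1+\theta p\sum_i\Big(6\lambda-\frac\kappa4d_i\sigma_i\Big)\le1-\frac{10\e\log n}n\Big(\frac{\kappa\,\Phi(X)}8-6\e\Big).
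\]
If $\Phi(X)\ge1/10$, this is at most $1-1/n$ for large $n$.
If $\Phi(X)<1/10$, then $e^{\theta\Psi(X')}\le en$ by \eqref{eq:small}.
In both cases, $\E e^{\theta\Psi(X')}\le(1-1/n)e^{\theta\Psi(X)}+3n$.

\emph{Step 4: the second term of $G$.}
If $h_i\ge b$, then \eqref{eq:out} gives $\pi_i\le s/(\lambda d_*)=n^{-1/4}/\e$.
The summand $n^{(h_i-b)/8}$ is then multiplied, in expectation, by at most
\[
1-p+p\big(n^{-1/8}+\pi_in^{1/8}\big)\le1-\frac p2\le1-\frac1n .
\]
If $h_i<b$, the summand is at most $1$ after the step.
Summing over $i$ and adding the bound of Step~3 proves the drift inequality.
\end{proof}

\subsection{Rounds with a moving reference point}\label{sec:rounds}

The algorithm maintains a \emph{reference point} $Y\in\Z^n$.
When the current signed sum is $S$, it signs the next arrival by the rule of Proposition~\ref{prop:lyap} at the state $X:=S-Y$.
It works in consecutive \emph{rounds}, as follows.
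\begin{itemize}
\item A round begins by setting $Y:=S$, so that $X=0$.
\item It has $3Rn$ \emph{periods} of $n^2$ arrivals each.
After each period, unless $Y=0$, the first coordinate of $Y$ of largest absolute value is moved one unit towards zero.
\item If $X$ is unsafe after an arrival or a move of $Y$, the round is \emph{aborted} and the next one begins.
A round that ends without being aborted is \emph{completed}.
\end{itemize}
This algorithm is deterministic and depends only on $n$ and $s$.
Since $4R\le n$ for large $n$, a round has at most $n^4$ \emph{steps}, counting both arrivals and moves of $Y$.
It contains at least one arrival.

\begin{lemma}\label{lem:round}
Given the past at its beginning, a round is aborted with probability at most $1/n$.
\end{lemma}

\begin{proof}
Let $X_j$ be the value of $X$ after step $j$ of the round.
Let $u_j$ be the conditional expectation of $G(X_j)$ times the indicator that the round was not aborted before step $j$.
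By Proposition~\ref{prop:lyap}, $u_0\le n+1$; an arrival gives $u_{j+1}\le(1-1/n)u_j+4n$, and a move gives $u_{j+1}\le nu_j$.

If a period starts with $u_j\le5n^3$, this bound persists during the period.
At its end the value is at most $5n^3e^{-n}+4n^2\le5n^2$, so after the move it is again at most $5n^3$.
Hence $u_j\le5n^3$ for all $j$.
By Markov's inequality and a union bound over the steps, the round is aborted with probability at most $n^4\cdot5n^3/n^{10}\le1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:terminal}}

Give each round a \emph{counter} $\ell$.
The first round has counter $0$.
The next counter is $\ell+1$ after an aborted round and $(\ell-1)_+$ after a completed one.
We claim that a round with counter $\ell$ has $\norm S_\infty\le(2\ell+1)R$ at its beginning and $\norm S_\infty\le(2\ell+3)R$ throughout.

The first bound implies the second, because $\norm Y_\infty$ does not increase during a round and $\norm X_\infty\le R+1$.
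The second bound is the first bound for the next round if the present one is aborted.
If it is completed, its $3Rn$ moves leave $\norm Y_\infty\le((2\ell-2)R)_+$, and $\norm X_\infty\le R$ at its end.
So the next round begins with $\norm S_\infty\le(2(\ell-1)_++1)R$.
The claim follows by induction.

Fix $T$ and $k$, and put $r:=\lceil3k\rceil+15$.
Suppose that the round containing arrival $T$ has counter at least $r$.
Consider the last earlier round with counter $0$, say $q$ rounds earlier.
Then $q\ge r$, and more than half of the $q$ rounds starting with that one were aborted.
Moreover, it began at one of the at most $(q+1)n^4$ times $t$ with $T-(q+1)n^4\le t<T$.
For fixed $t$ and $q$, Lemma~\ref{lem:round} bounds by $2^qn^{-q/2}$ the probability that a round begins at time $t$ and that more than half of the $q$ rounds starting with it are aborted.
The counter at time $T$ is therefore at least $r$ with probability at most
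\[
\sum_{q\ge r}(q+1)n^4\,2^qn^{-q/2}\le n^4\sum_{q\ge r}\Big(\frac4{\sqrt n}\Big)^q\le2n^{4-r/3}\le n^{-k},
\]
provided $n\ge4^6$.
Outside this event, $\norm{S_T}_\infty\le(2r+1)R\le39kR$.\qed

\end{document}
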